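\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\bR{\mathbf{R}}
\newcommand\bE{\mathbf{E}}
\newcommand\bG{\mathbf{G}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\be{\mathbf{e}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\rd[1]{\langle #1\rangle}

\title{A Short Proof of the Rate of Convergence of Finite Difference Schemes for Linear Stochastic Integro-Differential Equations}
\author{Claude}
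\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dareiotis and Leahy proved that two finite difference schemes, one explicit and one implicit-explicit, approximate linear parabolic stochastic integro-differential equations with mean-square error $O(h^2+\tau)$, uniformly on the space-time grid. We give a short proof in which one energy inequality covers both schemes.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $T>0$ and a probability space with a filtration $(\cF_t)$ satisfying the usual conditions. Let $\pi_1,\pi_2$ be $\sigma$-finite Borel measures on $\bR^d$ that integrate $|z|^2\wedge1$. The noise consists of independent $(\cF_t)$-Wiener processes $w^1,w^2,\dots$ and a compensated $(\cF_t)$-Poisson random measure $q$ with intensity $dt\,\pi_2(dz)$. We are concerned with the equation
\begin{equation}\label{eq:side}
\begin{split}
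du_t={}&\big((\cL_t+I)u_t+f_t\big)\,dt+\sum_{\varrho}\big(\cN^\varrho_tu_t+g^\varrho_t\big)\,dw^\varrho_t\\
&+\int_{\bR^d}\big(\cI(z)u_{t-}+o_t(z)\big)\,q(dt,dz),\qquad u_0=\varphi,
\end{split}
\end{equation}
on $[0,T]\times\bR^d$. With $\partial_0=1$ and $T_y\phi=\phi(\cdot+y)$, its operators are
\begin{gather*}
\cL_t=\sum_{i,j=0}^da^{ij}_t\partial_i\partial_j,\qquad
\cN^\varrho_t=\sum_{i=0}^d\sigma^{i\varrho}_t\partial_i,\qquad
\cI(z)=T_z-1,\\
I=\int_{\bR^d}\big(T_z-1-\mathbf 1_{|z|\le1}\,z\cdot\nabla\big)\,\pi_1(dz).
\end{gather*}
Equations of this kind occur in the filtering of jump-diffusions. In that application the coefficients are random, and we allow them to be.

For Wiener noise, finite difference approximations were analysed by H.~Yoo \cite{Yoo}, by I.~Gy\"ongy and A.~Millet \cite{GM}, and by I.~Gy\"ongy and N.~V.~Krylov \cite{GK}. For deterministic non-local equations, see R.~Cont and E.~Voltchkova \cite{CV} and K.~Dareiotis \cite{D}. S.~Mehri, E.~Salavati and B.~Z.~Zangeneh \cite{MSZ} prove convergence of Galerkin schemes for monotone equations with jumps.

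The schemes and the theorems considered here are due to K.~Dareiotis and J.-M.~Leahy \cite{DL}, and theirs is the only earlier proof we know. It uses three consistency lemmas, a coercivity lemma that rests on \cite{GK}, a separate bound for the discrete drift, and a second coercivity computation for the equation itself. Each scheme then receives its own stability theorem, based on a six-term expansion of the energy, and its own error analysis.

We shorten this argument by means of three observations.
\begin{enumerate}
\item The discrete operators arise from Taylor's formula by rounding translations to the grid, and the exact operators are the case $h=0$. Consistency is therefore just the Lipschitz continuity of $y\mapsto T_y\phi$.
\item Up to terms of lower order, the whole drift, local and non-local, is $-D^*\ba D$, and the noise operator is $\bb D$. Here $D$ is the discrete gradient and $\ba,\bb$ are bounded. The bounds on $\ba$ and $\bb$ give coercivity for the equation and for the schemes, and also the step-size condition of \cite{DL} with the same constant.
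\item Let $e_n$ be the error, and let $y_n$ be its image under the operator that the scheme inverts. Then $y_{n+1}-y_n$ is an explicit Euler increment for the whole equation, whereas $y_{n+1}-e_n$ involves only the operators that the scheme treats explicitly. So the elementary inequality
\begin{equation}\label{eq:three}
\|y_{n+1}\|^2-\|y_n\|^2\le2(e_n,y_{n+1}-y_n)+\|y_{n+1}-e_n\|^2
\end{equation}
yields stability of both schemes at once.
\end{enumerate}

The two sides of \eqref{eq:three} differ by $\|y_n-e_n\|^2$. This is the Euclidean case of the three-point identity used for proximal methods \cite{CT}. Applying the implicit operator before estimating is a known device for the stochastic $\theta$-method; see X.~Mao and L.~Szpruch \cite{MS}. From \cite{Yoo,DL} we keep the plan of solving the schemes in a Sobolev space on $\bR^d$ and then restricting to the grid. The summation by parts for the local terms is standard (compare \cite{GK}), as is the proof of time regularity (compare \cite{GM,DL}). Apart from textbook facts, we quote only the general existence theorem for coercive stochastic evolution equations \cite{G}. No result of \cite{DL} is used.

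Section~\ref{sec:main} states the theorems, Section~\ref{sec:aux} contains the operator estimates and the stability theorem, and Section~\ref{sec:proof} completes the proof.

\section{Notation and the main results}\label{sec:main}

Let $H^l$ be the $L_2$-Sobolev space on $\bR^d$, with inner product $(\phi,v)_l=\sum_{|\gamma|\le l}(\partial^\gamma\phi,\partial^\gamma v)_{L_2}$ and norm $\|\cdot\|_l$. We use the same symbols for functions with values in $\bR^d$ or in $U:=\ell_2\times L_2(\pi_2)$. For a predictable square-integrable $H^l(U)$-valued process $b=(b^\varrho,b(z))$, put
\[
\int_s^tb_r\,dZ_r:=\sum_\varrho\int_s^tb^\varrho_r\,dw^\varrho_r+\int_{(s,t]}\int_{\bR^d}b_r(z)\,q(dr,dz).
\]
The two martingales on the right are orthogonal, so
\[
\bE\Big\|\int_s^tb_r\,dZ_r\Big\|_l^2=\bE\int_s^t\|b_r\|_l^2\,dr .
\]
Write $\bar g=(g,o)$. Throughout, $m>2+d/2$ is an integer and $k:=m-2$.

\begin{assumption}\label{as:coef}
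For $0\le i,j\le d$, the real-valued $a^{ij}_t(x)$ and the $\ell_2$-valued $\sigma^i_t(x)$ are measurable with respect to the product of the predictable and Borel $\sigma$-algebras. They are of class $C^m$ in $x$, and their derivatives of order $0,\dots,m$ are bounded by $K$. There are constants $\varkappa,C>0$ such that, identically,
\begin{gather*}
\sum_{i,j=1}^d\Big(2a^{ij}_t-\sum_\varrho\sigma^{i\varrho}_t\sigma^{j\varrho}_t\Big)\xi_i\xi_j\ge\varkappa|\xi|^2\qquad(\xi\in\bR^d),\\
|\partial^\gamma(a^{ij}_t-a^{ij}_s)|^2+|\partial^\gamma(\sigma^i_t-\sigma^i_s)|_{\ell_2}^2\le C|t-s|\qquad(|\gamma|\le k).
\end{gather*}
\end{assumption}

\begin{assumption}\label{as:data}
The initial value $\varphi$ is $\cF_0$-measurable, $f$ and $\bar g$ are predictable, and
\[
\kappa_m^2:=\bE\|\varphi\|_m^2+\bE\int_0^T\big(\|f_t\|_{m-1}^2+\|\bar g_t\|_m^2\big)\,dt<\infty .
\]
For all $s,t\in[0,T]$,
\[
\bE\|\bar g_t\|_{m-1}^2\le K,\qquad \bE\|f_t-f_s\|_k^2+\bE\|\bar g_t-\bar g_s\|_k^2\le K|t-s| .
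\]
\end{assumption}

These two assumptions are in force from now on. They follow from Assumptions 2.1--2.4 of \cite{DL}, where the last two bounds are imposed pathwise. Note that they give $\bE\|f_t\|_k^2<\infty$ for every $t$.

Set $\varsigma_r=\int_{|z|\le\delta}|z|^2\,\pi_r(dz)$, where $\delta\in(0,1]$ is fixed and so small that $\varsigma:=\varsigma_1+\varsigma_2<\varkappa$. Also set $\Gamma=\sup_{\omega,t,x}\big(\sum_{i,j=1}^d|a^{ij}_t(x)|^2\big)^{1/2}$. The letter $N$ denotes constants that depend only on $d,m,\varkappa,K,C,T,\kappa_m^2,\delta,\pi_1,\pi_2$ and, for the explicit scheme, on the number $c_0$ in Assumption~\ref{as:cfl} below.

A \emph{solution} of \eqref{eq:side} is an adapted c\`adl\`ag $H^0$-valued process that belongs to $L_2(\Omega\times[0,T];H^1)$ and satisfies the integral form of \eqref{eq:side} in $H^{-1}$.

\begin{proposition}\label{prop:reg}
Equation \eqref{eq:side} has a unique solution $u$. It is c\`adl\`ag in $H^m$, and
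\[
\bE\sup_{t\le T}\|u_t\|_m^2+\bE\int_0^T\|u_t\|_{m+1}^2\,dt\le N,\qquad
\bE\|u_t-u_s\|_{m-1}^2\le N|t-s| .
\]
\end{proposition}

We now describe the schemes. For $0<|h|<1$, let $\bG_h=h\mathbf Z^d$ and $\|\phi\|^2_{\ell_2(\bG_h)}=|h|^d\sum_{x\in\bG_h}|\phi(x)|^2$. Let $\delta_{h,i}=(T_{h\be_i}-1)/h$, where $\be_1,\dots,\be_d$ is the standard basis, and let $\delta_{h,0}=1$. Denote by $\rd y$ the point of $\bG_h$ with $y-\rd y\in(-|h|/2,|h|/2]^d$. For $h=0$, put $\delta_{0,i}=\partial_i$ and $\rd y=y$. For all $|h|<1$, define
\begin{align*}
\alpha^{ij}&=\int_{|z|\le\delta}\int_0^1(1-\theta)z^iz^j\,T_{\rd{\theta\rd z}}\,d\theta\,\pi_1(dz),
\qquad J^h=\int_{|z|>\delta}T_{\rd z}\,\pi_1(dz),\\
A^h_t&=\sum_{i,j=0}^da^{ij}_t\delta_{h,i}\delta_{-h,j}+\sum_{i,j=1}^d\alpha^{ij}\delta_{h,i}\delta_{-h,j}+J^h-\pi_1(\{|z|>\delta\})\\
&\qquad-\sum_{i=1}^d\int_{\delta<|z|\le1}z^i\,\pi_1(dz)\,\frac{\delta_{h,i}+\delta_{-h,i}}2,\\
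\cI^h(z)&=\mathbf 1_{|z|\le\delta}\sum_{i=1}^d\int_0^1z^i\,T_{\rd{\theta\rd z}}\delta_{h,i}\,d\theta+\mathbf 1_{|z|>\delta}\big(T_{\rd z}-1\big),\\
B^h_tv&=\Big(\sum_{i=0}^d\sigma^i_t\delta_{h,i}v,\ \cI^h(\cdot)v\Big).
\end{align*}
By Taylor's formula, $A^0_t=\cL_t+I$ and $\cI^0=\cI$. Hence \eqref{eq:side} reads
\begin{equation}\label{eq:short}
du_t=(A^0_tu_t+f_t)\,dt+(B^0_tu_{t-}+\bar g_t)\,dZ_t .
\end{equation}

For $h\ne0$ the operators involve only translations by grid vectors, so they also act on grid functions. Take an integer $\cT\ge1$, and put $\tau=T/\cT$ and $t_n=n\tau$. The \emph{explicit} and \emph{implicit-explicit} schemes in $\ell_2(\bG_h)$ start from $\hat u_0=\hat v_0=\varphi|_{\bG_h}$ and are given by
\begin{align}
\hat u_{n+1}&=\hat u_n+\tau\big(A^h_{t_n}\hat u_n+f_{t_n}\big)+\int_{t_n}^{t_{n+1}}\big(B^h_{t_n}\hat u_n+\bar g_{t_n}\big)\,dZ_t,\label{eq:ex}\\
\hat v_{n+1}&=\hat v_n+\tau\big((A^h_{t_{n+1}}-J^h)\hat v_{n+1}+J^h\hat v_n+f_{t_{n+1}}\big)+\int_{t_n}^{t_{n+1}}\big(B^h_{t_n}\hat v_n+\bar g_{t_n}\big)\,dZ_t .\label{eq:im}
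\end{align}
Following \cite{DL}, in the step $n=0$ of \eqref{eq:im} the stochastic integrand is replaced by $(0,o_0)$. The data have values on the grid by Sobolev's embedding; see \eqref{eq:sob}.

\begin{remark}
These are the schemes of \cite{DL}. To recover the sums written there, split the $z$-integrals into the cells on which $\rd z$ is constant, and the $\theta$-integrals into the intervals on which $\rd{\theta\rd z}$ is constant. In the notation of \cite{DL}, $J^h=\tilde I^h_{\delta^c}$ and $A^h_t-J^h=\tilde\cL^h_t+I^h_\delta$. We read two misprints there as intended: each cell is centred at its own grid point also when $h<0$, and the weight $\tilde\theta^{h,k}_l$ is the length of the $l$-th interval.
\end{remark}

\begin{assumption}[for the explicit scheme only]\label{as:cfl}
For some $c_0>0$,
\[
d\,(2\Gamma+\varsigma_1)^2\,\frac{\tau}{h^2}\le\varkappa-\varsigma-c_0 .
\]
\end{assumption}

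This is the strict inequality of \cite[Assumption 2.5]{DL}, with a name given to the gap. We shall prove the following two results, which are Theorems 2.3 and 2.4 of \cite{DL}.

\begin{theorem}\label{thm:ex}
If $0<|h|<1$ and Assumption~\ref{as:cfl} holds, then
\[
\bE\max_{0\le n\le\cT}\sup_{x\in\bG_h}|u_{t_n}(x)-\hat u_n(x)|^2+\bE\max_{0\le n\le\cT}\|u_{t_n}-\hat u_n\|^2_{\ell_2(\bG_h)}\le N(h^2+\tau).
\]
\end{theorem}

\begin{theorem}\label{thm:im}
There is $\tau_0=\tau_0(d,m,\varkappa,K,\delta,\pi_1,\pi_2)>0$ with the following property. If $0<|h|<1$ and $\tau\le\tau_0$, then \eqref{eq:im} has a unique adapted $\ell_2(\bG_h)$-valued solution, and
\[
\bE\max_{0\le n\le\cT}\sup_{x\in\bG_h}|u_{t_n}(x)-\hat v_n(x)|^2+\bE\max_{0\le n\le\cT}\|u_{t_n}-\hat v_n\|^2_{\ell_2(\bG_h)}\le N(h^2+\tau).
\]
\end{theorem}

\begin{remark}
The statements in \cite{DL} leave some dependences unlisted, although the proofs there have them too. The constants depend on $\pi_1$ and $\pi_2$, the threshold for $\cT$ is proportional to $T$, and the constant for the explicit scheme depends on the gap $c_0$. Remark~\ref{rem:gap} shows that the dependence on $c_0$ cannot be removed.
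\end{remark}

\section{Auxiliary results}\label{sec:aux}

Let $Dv=(\delta_{h,1}v,\dots,\delta_{h,d}v)$ and $[v]_l^2=\|v\|_l^2+\|Dv\|_l^2$. Translations are isometries of $H^l$ and commute with derivatives. For $1\le i\le d$,
\begin{equation}\label{eq:basic}
\delta_{\pm h,i}=\int_0^1T_{\pm\theta h\be_i}\,\partial_i\,d\theta,\qquad
\|T_yv-T_{y'}v\|_l\le|y-y'|\,\|\nabla v\|_l .
\end{equation}
In particular, $\|\delta_{\pm h,i}v\|_l\le\|\partial_iv\|_l$ and $[v]_l\le N\|v\|_{l+1}$. Clearly also $|h|\,[v]_l\le N\|v\|_l$. The first two lemmas hold for all $|h|<1$, including $h=0$.

\begin{lemma}\label{lem:cons}
For $0\le l\le m$ we have $\|A^h_tv\|_l\le N\|v\|_{l+2}$ and $\|B^h_tv\|_l\le N\|v\|_{l+1}$. Moreover,
\[
\|(A^h_s-A^0_t)v\|_k+\|(B^h_s-B^0_t)v\|_k\le N\big(|h|+|t-s|^{1/2}\big)\|v\|_{m+1}.
\]
\end{lemma}

\begin{proof}
Substitute the first formula of \eqref{eq:basic} for every difference quotient. Then $A^h_t$ becomes a finite sum of operators
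\[
c_t\int T_{y^h(\lambda)}\,\partial^\beta\,\nu(d\lambda),\qquad|\beta|\le2 .
\]
Here $c_t$ is $1$ or one of the $a^{ij}_t$, and $\nu$ is a signed measure that does not depend on $h$ and has total variation at most $N$. Since $|\rd z-z|$ and $|\rd{\theta\rd z}-\theta z|$ are at most $\sqrt d\,|h|$, we have $|y^h-y^0|\le(\sqrt d+2)|h|$.

The two components of $B^h_t$ have the same form with $|\beta|\le1$. In the first, $c_t=\sigma^i_t$. In $\cI^h(z)$, $c_t=1$ and the total variation is at most $N(|z|\wedge1)$, which belongs to $L_2(\pi_2)$.

Multiplication by $c_t$ has norm at most $N$ on $H^l$, and multiplication by $c_s-c_t$ has norm at most $N|t-s|^{1/2}$ on $H^k$. All the assertions now follow from Minkowski's inequality and the second formula of \eqref{eq:basic}, because $k+3=m+1$.
\end{proof}

\begin{lemma}\label{lem:struct}
Let $0\le l\le m$ and $\phi,v\in H^l$ (or $\phi,v\in C_c^\infty$ if $h=0$). Then
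\begin{align}
|(\phi,A^h_tv)_l|&\le N[\phi]_l[v]_l,\qquad\|B^h_tv\|_l\le N[v]_l,\label{eq:bdd}\\
2(v,A^h_tv)_l+\|B^h_tv\|_l^2&\le-(\varkappa-\varsigma)\|Dv\|_l^2+N\|v\|_l[v]_l,\label{eq:coer}\\
|h|\,\|A^h_tv\|_l&\le\sqrt d\,(2\Gamma+\varsigma_1)\|Dv\|_l+N\|v\|_l .\label{eq:inv}
\end{align}
For $h\ne0$ and $l=0$, the same estimates hold with $\ell_2(\bG_h)$ in place of $H^0$.
\end{lemma}

\begin{proof}
For an $\bR^d$-valued function $w$, put
\[
(\ba w)^j=\sum_{i=1}^d(a^{ij}_t+\alpha^{ij})w^i,\qquad
\bb w=\Big(\sum_{i=1}^d\sigma^i_tw^i,\ \mathbf 1_{|z|\le\delta}\int_0^1T_{\rd{\theta\rd z}}(z\cdot w)\,d\theta\Big).
\]
By Minkowski's inequality, the matrix of operators $(\alpha^{ij})$ has norm at most $\varsigma_1/2$ on $L_2$, and the second component of $\bb$ has norm at most $\sqrt{\varsigma_2}$. Together with Assumption~\ref{as:coef}, this gives $\|\bb\|\le N$ and
\begin{equation}\label{eq:ab}
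\|\ba\|\le\Gamma+\tfrac12\varsigma_1,\qquad
-2(w,\ba w)_0+\|\bb w\|_0^2\le-(\varkappa-\varsigma)\|w\|_0^2 .
\end{equation}
The adjoint of $D$ is $D^*w=-\sum_j\delta_{-h,j}w^j$, so $|h|\,\|D^*w\|_0\le2\sqrt d\,\|w\|_0$. We claim that for $|\gamma|\le l$,
\begin{equation}\label{eq:fact}
\begin{aligned}
\partial^\gamma A^h_tv&=-D^*\ba D\partial^\gamma v+R_\gamma,&\qquad\|R_\gamma\|_0&\le N[v]_l,\\
\partial^\gamma B^h_tv&=\bb D\partial^\gamma v+R'_\gamma,&\|R'_\gamma\|_0&\le N\|v\|_l .
\end{aligned}
\end{equation}

The $\alpha^{ij}$ commute with derivatives and differences, and
\[
a\,\delta_{-h,j}\psi=\delta_{-h,j}(a\psi)-(\delta_{-h,j}a)\,T_{-h\be_j}\psi .
\]
By this identity and Leibniz's rule, $R_\gamma$ is a linear combination of the following terms:
\begin{itemize}
\item $\partial^\gamma$ of the terms of $A^h_tv$ that contain at most one difference quotient;
\item $(\delta_{-h,j}a^{ij}_t)\,T_{-h\be_j}\partial^\gamma\delta_{h,i}v$;
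\item $(\partial^{\gamma-\beta}a^{ij}_t)\,\delta_{-h,j}\partial^\beta\delta_{h,i}v$ with $|\beta|<|\gamma|$.
\end{itemize}
Each has $L_2$-norm at most $N[v]_l$. For the first kind use $\delta_{-h,j}=T_{-h\be_j}\delta_{h,j}$, for the second $|\delta_{-h,j}a^{ij}_t|\le K$, and for the third $\|\delta_{-h,j}\psi\|_0\le\|\partial_j\psi\|_0$. Likewise, $R'_\gamma$ is made up of $\partial^\gamma(\sigma^0_tv)$, $\mathbf 1_{|z|>\delta}(T_{\rd z}-1)\partial^\gamma v$, and the terms $(\partial^{\gamma-\beta}\sigma^i_t)\,\delta_{h,i}\partial^\beta v$ with $|\beta|<|\gamma|$. Each of these has norm at most $N\|v\|_l$. This proves \eqref{eq:fact}.

Now sum over $\gamma$. The boundedness of $\ba$ and $\bb$ gives \eqref{eq:bdd}. The second inequality of \eqref{eq:ab}, with $w=D\partial^\gamma v$, gives \eqref{eq:coer}. Finally, \eqref{eq:inv} follows from $|h|\,\|D^*\ba\|\le\sqrt d\,(2\Gamma+\varsigma_1)$ and $|h|\,[v]_l\le N\|v\|_l$. When $h\ne0$ and $l=0$, no derivative of $v$ occurs and all translations preserve the grid, so the proof applies unchanged in $\ell_2(\bG_h)$.
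\end{proof}

From now on, norms and inner products without a subscript have subscript $k$. For $h\ne0$, write $A_n=A^h_{t_n}$ and $B_n=B^h_{t_n}$. Let $J_n$ be the part of the drift that is treated explicitly, and $M_n$ the operator that is inverted:
\[
J_n=\begin{cases}A_n&\text{for \eqref{eq:ex}},\\ J^h&\text{for \eqref{eq:im}},\end{cases}
\qquad M_n=1-\tau(A_n-J_n).
\]
For fixed $h$, all these operators are bounded on $H^k$ uniformly in $\omega$.

\begin{lemma}\label{lem:split}
Suppose that Assumption~\ref{as:cfl} holds in the case of \eqref{eq:ex}, and that $\tau\le\tau_0$, for a suitable $\tau_0$, in the case of \eqref{eq:im}. Then $(v,M_nv)\ge\frac12\|v\|^2$ for $v\in H^k$, and the same inequality holds in $\ell_2(\bG_h)$. Moreover, there is $\eta>0$, depending on the same parameters as $N$, such that
\begin{gather}
\|B_nv\|^2+\tau\|J_nv\|^2\le N[v]^2,\label{eq:S1}\\
2(v,A_nv)+(1+\eta)\big(\|B_nv\|^2+\tau\|J_nv\|^2\big)+2\eta[v]^2\le N\|v\|^2 .\label{eq:S2}
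\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:ex}, $M_n=1$. Since $2\Gamma\ge\varkappa$, Assumption~\ref{as:cfl} implies $\tau/h^2\le1/\varkappa$. Squaring \eqref{eq:inv} therefore gives
\[
\tau\|J_nv\|^2\le(\varkappa-\varsigma-c_0)\|Dv\|^2+N\|v\|[v].
\]
For \eqref{eq:im}, $\|J^h\|\le\pi_1(\{|z|>\delta\})$, so $\tau\|J_nv\|^2\le N\|v\|^2$. By \eqref{eq:coer} and Young's inequality, $(v,(A_n-J^h)v)\le N_0\|v\|^2$, both in $H^k$ and in $\ell_2(\bG_h)$, with $N_0=N_0(d,m,\varkappa,K,\delta,\pi_1,\pi_2)$. Take $\tau_0=1/(2N_0)$.

In both cases \eqref{eq:S1} now follows from \eqref{eq:bdd}, and \eqref{eq:coer} gives
\[
2(v,A_nv)+\|B_nv\|^2+\tau\|J_nv\|^2\le-c[v]^2+N\|v\|[v],
\]
with $c=c_0$ and $c=\varkappa-\varsigma$, respectively. Young's inequality and \eqref{eq:S1} yield \eqref{eq:S2} for small $\eta$.
\end{proof}

\begin{theorem}[Stability]\label{thm:stab}
Assume the hypotheses of Lemma~\ref{lem:split}. Let $e_n\in L_2(\Omega,\cF_{t_n};H^k)$ satisfy $e_0=0$ and
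\begin{equation}\label{eq:err}
M_{n+1}e_{n+1}=e_n+\tau J_ne_n+\int_{t_n}^{t_{n+1}}F_t\,dt+\int_{t_n}^{t_{n+1}}(B_ne_n+G_t)\,dZ_t
\end{equation}
for $0\le n<\cT$. Here $G$ is predictable, $F$ is measurable but not necessarily adapted, and $|(\phi,F_t)|\le\rho_t[\phi]$ for all $\phi\in H^k$ and some measurable process $\rho$. Then
\[
\bE\max_{0\le n\le\cT}\|e_n\|^2\le N\cR,\qquad
\cR:=\bE\int_0^T\big(\rho_t^2+\tau\|F_t\|^2+\|G_t\|^2\big)\,dt .
\]
\end{theorem}

\begin{proof}
We may assume $\cR<\infty$. All integrals below are over $(t_n,t_{n+1}]$. Put
\[
X_n=\tau J_ne_n+\int B_ne_n\,dZ,\quad
Y_n=\int F\,dt+\int G\,dZ,\quad
\mu_n=\int(B_ne_n+G)\,dZ .
\]
Let $y_n=M_ne_n$, so that $\|e_n\|\le2\|y_n\|$ by Lemma~\ref{lem:split}. Since $y_n=e_n-\tau(A_n-J_n)e_n$, equation \eqref{eq:err} gives
\[
y_{n+1}-e_n=X_n+Y_n,\qquad y_{n+1}-y_n=\tau A_ne_n+\int F\,dt+\mu_n .
\]
Insert these into \eqref{eq:three} and apply Young's inequality to $2\int(e_n,F)\,dt$ and to $\|X_n+Y_n\|^2$. We obtain
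\begin{equation}\label{eq:energy}
\|y_{n+1}\|^2-\|y_n\|^2\le2\tau(e_n,A_ne_n)+(1+\eta)\|X_n\|^2+\eta\tau[e_n]^2+r_n+2(e_n,\mu_n),
\end{equation}
where $r_n=\eta^{-1}\int\rho^2\,dt+(1+\eta^{-1})\|Y_n\|^2$. The Cauchy--Schwarz inequality and the isometry give $\sum_n\bE r_n\le N\cR$. Because $e_n$ and $J_ne_n$ are $\cF_{t_n}$-measurable,
\[
\bE\big((e_n,\mu_n)\mid\cF_{t_n}\big)=0,\qquad
\bE\|X_n\|^2=\tau\,\bE\big(\|B_ne_n\|^2+\tau\|J_ne_n\|^2\big).
\]
Taking expectations in \eqref{eq:energy} and using \eqref{eq:S2}, we get
\[
\bE\|y_{n+1}\|^2+\eta\tau\,\bE[e_n]^2\le(1+N\tau)\,\bE\|y_n\|^2+\bE r_n .
\]
Iterating from $y_0=0$ gives $\sum_{n<\cT}\tau\,\bE[e_n]^2\le N\cR$. By \eqref{eq:S1}, also $\sum_{n<\cT}\bE(\|X_n\|^2+\|\mu_n\|^2)\le N\cR$.

Now sum \eqref{eq:energy} and take the maximum before the expectation. By \eqref{eq:bdd} and the bounds just proved, all terms except the last contribute at most $N\cR$. For the last we use Davis's inequality \cite{Dav}: a martingale $(S_n)$ with $S_0=0$ satisfies $\bE\max_n|S_n|\le N\,\bE(\sum_n|S_{n+1}-S_n|^2)^{1/2}$, with a universal constant. Thus
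\[
\bE\max_n\|y_n\|^2\le N\cR+N\,\bE\Big(\max_n\|y_n\|\Big(\sum_n\|\mu_n\|^2\Big)^{1/2}\Big)
\le N\cR+\frac12\,\bE\max_n\|y_n\|^2 .
\]
The last expectation is finite, and the theorem follows.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We use the linear case of the variational existence theorem \cite[Theorems 2.9, 2.10 and 4.1]{G}, which is the following statement.

\begin{quote}
Let $V\subset H\subset V^*$ be a Gelfand triple of separable Hilbert spaces. Let $A_t:V\to V^*$ and $B_t:V\to H\otimes U$ be strongly predictable linear operators of norm at most $L$, such that
\[
2\langle v,A_tv\rangle+\|B_tv\|^2_{H\otimes U}+L^{-1}\|v\|_V^2\le L\|v\|_H^2\qquad(v\in V).
\]
Let $\varphi$ be $\cF_0$-measurable, let $f,\bar g$ be predictable, and suppose that
\[
\kappa^2:=\bE\|\varphi\|_H^2+\bE\int_0^T\big(\|f_t\|_{V^*}^2+\|\bar g_t\|_{H\otimes U}^2\big)\,dt<\infty .
\]
Then $du_t=(A_tu_t+f_t)\,dt+(B_tu_{t-}+\bar g_t)\,dZ_t$, $u_0=\varphi$, has a unique adapted c\`adl\`ag $H$-valued solution in $L_2(\Omega\times[0,T];V)$, and
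\[
\bE\sup_{t\le T}\|u_t\|_H^2+\bE\int_0^T\|u_t\|_V^2\,dt\le N(L,T)\,\kappa^2 .
\]
\end{quote}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Take $V=H^{l+1}$ and $H=H^l$. The pairing $(\cdot,\cdot)_l$ identifies $V^*$ with $H^{l-1}$, up to equivalence of norms. For $h=0$ the norm $[\cdot]_l$ is equivalent to $\|\cdot\|_{l+1}$. So \eqref{eq:bdd} and \eqref{eq:coer}, extended by density, are the hypotheses of the quoted theorem for \eqref{eq:short}. The choice $l=0$ gives uniqueness, and $l=m$ gives a solution satisfying the first estimate.

For $s<t$, the Cauchy--Schwarz inequality and the isometry give
\[
\bE\|u_t-u_s\|_{m-1}^2\le2(t-s)\,\bE\int_0^T\|A^0_ru_r+f_r\|_{m-1}^2\,dr+2\int_s^t\bE\|B^0_ru_{r-}+\bar g_r\|_{m-1}^2\,dr .
\]
By Lemma~\ref{lem:cons}, the first estimate and Assumption~\ref{as:data}, this is at most $N(t-s)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ex} and~\ref{thm:im}]
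For \eqref{eq:ex}, let $s_n=t_n$ and $b=0$. For \eqref{eq:im}, let $s_n=t_{n+1}$ and $b=B^h_0\varphi+(g_0,0)$, which is the part of the integrand omitted in the first step. Note that $\bE\|b\|^2\le N$. Both schemes then take the form $v_0=\varphi$,
\begin{equation}\label{eq:both}
M_{n+1}v_{n+1}=v_n+\tau(J_nv_n+f_{s_n})+\int_{t_n}^{t_{n+1}}\big(B_nv_n+\bar g_{t_n}-\mathbf 1_{n=0}\,b\big)\,dZ_t .
\end{equation}

\emph{Solvability in $H^k$.} By Lemma~\ref{lem:split}, the map $v\mapsto v-\lambda(M_nv-y)$ is a contraction for a small deterministic $\lambda>0$. Hence $M_n$ is invertible and $\|M_n^{-1}\|\le2$. As a limit of iterates, $M_n^{-1}y$ is $\cF_{t_n}$-measurable whenever $y$ is. So \eqref{eq:both} defines $v_n\in L_2(\Omega,\cF_{t_n};H^k)$ by induction.

\emph{The error.} Subtracting \eqref{eq:short} from \eqref{eq:both}, we find that $e_n=v_n-u_{t_n}$ satisfies \eqref{eq:err}. For $t\in(t_n,t_{n+1}]$ and $s=s_n$, the free terms are $F_t=A^h_s(u_s-u_t)+F'_t$ and $G_t$, where
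\begin{align*}
F'_t&=(A^h_s-A^0_t)u_t+J^h(u_{t_n}-u_s)+f_s-f_t,\\
G_t&=(B_n-B^0_t)u_{t-}+B_n(u_{t_n}-u_{t-})+\bar g_{t_n}-\bar g_t-\mathbf 1_{t\le\tau}\,b .
\end{align*}
Here we used the identity $J_nu_{t_n}+(A_{n+1}-J_{n+1})u_{t_{n+1}}=A^h_su_s+J^h(u_{t_n}-u_s)$, which holds for both schemes.

Almost surely $u_{t-}=u_t$ for all but countably many $t$. Lemma~\ref{lem:cons}, Proposition~\ref{prop:reg} and Assumption~\ref{as:data} therefore give, term by term,
\[
\bE\int_0^T\big(\|F'_t\|^2+\|G_t\|^2\big)\,dt\le N(h^2+\tau).
\]
The remaining term satisfies two bounds, by \eqref{eq:bdd} and Lemma~\ref{lem:cons} respectively:
\[
|(\phi,A^h_s(u_s-u_t))|\le N[\phi]\,\|u_s-u_t\|_{m-1},\qquad
\|A^h_s(u_s-u_t)\|\le N\sup_{r\le T}\|u_r\|_m .
\]
The first allows us to take $\rho_t=N\|u_s-u_t\|_{m-1}+\|F'_t\|$, so that $\bE\int_0^T\rho_t^2\,dt\le N(h^2+\tau)$. The second gives $\tau\,\bE\int_0^T\|F_t\|^2\,dt\le N\tau$. Theorem~\ref{thm:stab} now yields
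\begin{equation}\label{eq:Hk}
\bE\max_{0\le n\le\cT}\|v_n-u_{t_n}\|_k^2\le N(h^2+\tau).
\end{equation}

\emph{Restriction to the grid.} Since $k>d/2$, Sobolev's inequality gives $\sup_Q|\phi|^2\le N\|\phi\|^2_{H^k(Q)}$ on every unit cube $Q$. Such a cube contains at most $(2/|h|)^d$ grid points. Summing over a tiling by unit cubes, we get
\begin{equation}\label{eq:sob}
\sup_{x\in\bR^d}|\phi(x)|^2+\|\phi\|^2_{\ell_2(\bG_h)}\le N\|\phi\|_k^2 .
\end{equation}
Restriction to $\bG_h$ is thus a bounded linear map, so it commutes with the stochastic integrals. It also commutes with $A_n$, $B_n$ and $J_n$. Consequently $v_n|_{\bG_h}$ solves the scheme on the grid. It is the only solution, because $M_n$ is injective on $\ell_2(\bG_h)$ by Lemma~\ref{lem:split}. Both theorems follow from \eqref{eq:Hk} and \eqref{eq:sob}.
\end{proof}

\begin{remark}\label{rem:gap}
The constant in Theorem~\ref{thm:ex} must depend on $c_0$. Take $d=T=1$, $\pi_1=\pi_2=0$, no noise, $f=0$ and $\cL=\frac12\partial_1^2+\partial_1$. Let $\varphi$ have Fourier transform $(1+\xi^2)^{-m}$. With $\varkappa=1$, the strict step-size condition reads $\tau<h^2$. For $\cT\ge2$, choose $h\in(0,1)$ such that $\tau=(1-h/4)h^2$.

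One step of \eqref{eq:ex} multiplies the mode $e^{i\xi x}$ by a number with real part
\[
1-(1-h/4)(1+h)(1-\cos h\xi).
\]
For $|\xi-\pi/h|\le1$ we have $(1+h)(1-\cos h\xi)\ge2+h$, so this real part is at most $-1-h/4$. By Poisson summation, the discrete Fourier transform of $\varphi|_{\bG_h}$ is at least $(1+\xi^2)^{-m}$. Parseval's identity and $\cT\ge h^{-2}$ then give, with $c=c(m)>0$,
\[
\|\hat u_{\cT}\|_{\ell_2(\bG_h)}\ge c\,h^{2m}(1+h/4)^{1/h^2}\longrightarrow\infty\qquad(\cT\to\infty),
\]
while $\|u_T\|_{\ell_2(\bG_h)}$ stays bounded.
\end{remark}

\end{document}
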